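\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbI}{\mathbb I}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\osc}{osc}

\title[Zero range processes among random conductances]{A short proof of the
hydrodynamic limit of zero range processes among random conductances on the
infinite cluster}
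\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the zero range process with nondecreasing Lipschitz jump rate on
the infinite cluster of a field of bounded random conductances on $\bbZ^d$,
$d\ge2$. For supercritical i.i.d.\ conductances, Faggionato proved that in
almost every environment the particle density converges to the solution of
$\partial_t\rho=m\nabla\cdot(\cD\nabla\phi(\rho/m))$. We give a short proof
which needs no entropy, no block estimates and no renormalization of the
cluster. The nonlinearity is identified by Minty's argument, starting from a
pointwise inequality for the generator of the basic coupling. The proof also
removes the entropy bound on the initial distributions, and it applies to
bounded stationary ergodic conductances with a unique infinite cluster and
positive definite $\cD$.

\medskip
\noindent\emph{Key words}: zero range process, random conductances,
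hydrodynamic limit, basic coupling, monotonicity, compensated compactness.

\smallskip
\noindent\emph{AMS subject classification}: 60K35, 60K37, 82C44.
\end{abstract}

\maketitle

\section{Introduction}

In the zero range process among random conductances, a particle moves from a
site $x$ to a neighbor $y$ at rate $g(\eta(x))\omega(x,y)$. Here $\eta(x)$
counts the particles at $x$, and the conductances $\omega(x,y)$ may vanish or
be arbitrarily small. Two averages determine the large scale behavior of this
system on the infinite cluster. The disorder is averaged into the diffusion
matrix $\cD$ of a single random walk, and the rate $g$ is averaged into a
function $\phi$ of the density. Gon\c calves and Jara \cite{GJ} established
this picture for uniformly elliptic conductances on a torus. Faggionato
\cite[Theorem 2.1]{F2} established it for bounded i.i.d.\ conductances on the
supercritical percolation cluster, with no ellipticity.

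\smallskip

The first average is supplied by the homogenization theorem of \cite{F1}. The
difficulty of \cite{F2} lies in the second one, the Replacement Lemma, which is
derived there from the One Block and Two Blocks estimates. These require
entropy production bounds, spectral perturbation theory, the equivalence of
ensembles and, above all, a Moving Particle Lemma on the cluster. The last of
these rests on the renormalization of Antal and Pisztora \cite{AP}.

\smallskip

We replace all these tools by two elementary estimates. The first concerns the
basic coupling of $\eta_t$ with a stationary process $\xi_t$ of density $a$. We
apply the generator to a squared $H^{-1}$ norm of $\eta-\xi$, corrected by a
weighted $\ell^1$ norm. The drift dissipates
$2|g(\eta(x))-g(\xi(x))|\,|\eta(x)-\xi(x)|$ at the site $x$, and the noise
produces at most $2|g(\eta(x))-g(\xi(x))|$. Since $\eta(x)-\xi(x)$ is an
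integer, the first term absorbs the second. In the limit, the density $r$ and
the mean jump rate $w$ per cluster site therefore satisfy
\[
 (w-\phi(a))(r-a)\ge0\qquad\text{for all }a>0,
\]
and this forces $w=\phi(r)$. Local equilibrium never has to be proved.

\smallskip

The second estimate allows one to pass to the limit in the product. It says
that functions of bounded energy on the rescaled cluster are close to step
functions. We deduce it from the divergence--free fields attached to the
variational formula for $\cD$. About the cluster we only need to know that it
is unique and that $\cD$ is positive definite. Hence the theorem extends to the
ergodic fields of \cite{F1}, an extension envisaged in the introduction of
\cite{F2}.

\smallskip

Apart from textbook facts, we quote the construction and basic properties of
the process \cite{A,KL}, the maximal inequality of \cite{KV}, and the results
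of \cite{F1} on a single random walk. They are stated below, and all of them
are inputs of \cite{F2} as well. No result of \cite{F2} is used.

\smallskip

Several ideas come from earlier work. Section \ref{sec:limit} is a shortened
form of the corrected empirical measure argument of \cite{GJ,F2}. Quadratic
functionals built on a Green function were used in place of the Two Blocks
estimate by Varadhan \cite{V} and by Suzuki and Uchiyama \cite{SU}, and they
underlie the $H^{-1}$ method of Chang and Yau \cite{CY}. Closest to our
computation is Jara's treatment of the zero range process on the Sierpinski
gasket \cite{J}. That paper needs the One Block estimate and has to control the
Laplacian of the diagonal of the Green function; here the coupling and the
$\ell^1$ correction remove both needs. Comparison with all stationary processes
through the basic coupling is the strategy of Rezakhanlou \cite{R} in the
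hyperbolic scaling. Marahrens, Menegaki and Mouhot \cite{MMM} also avoid block
estimates, by a quantitative $\ell^1$ stability method, for homogeneous zero
range processes with smooth profiles in dimensions one and two. Finally, the
identification of $w$ is Minty's device \cite{Mi}, and the compactness argument
is in the spirit of the compensated compactness of Murat and Tartar \cite{Mu}.

\section{Models and results}

\subsection{The environment}
Let $d\ge2$, let $e_1,\dots,e_d$ be the unit coordinate vectors, and let
$\bbE_d$ be the set of unoriented nearest neighbor bonds of $\bbZ^d$. The
conductance field $\omega\in[0,c_0]^{\bbE_d}$ has a law $\bbQ$ which is
stationary and ergodic under the shifts $\tau_x\omega(b)=\omega(b+x)$. We
assume:

\smallskip
\noindent(H1) $\bbQ$--a.s., the bonds of positive conductance form exactly one
infinite cluster, whose vertex set we call $\cC=\cC(\omega)$.
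\smallskip

Put $m=\bbQ(0\in\cC)>0$ and $b_k(\omega)=\omega(0,e_k)\bbI_{0\in\cC}$. The
symmetric matrix $\cD$ is defined by
\begin{equation}\label{eq:D}
 m\,(p,\cD p)=\inf_\psi\sum_{k=1}^d
 \bbQ\bigl[b_k\,(p_k+\psi\circ\tau_{e_k}-\psi)^2\bigr],\qquad p\in\bbR^d,
\end{equation}
where $\psi$ runs over the bounded Borel functions of $\omega$. We write
$\cA=\nabla\cdot\cD\nabla$ and assume:

\smallskip
\noindent(H2) $\cD$ is positive definite.
\smallskip

Both hypotheses hold in the setting of \cite{F2}, that is, for i.i.d.\
conductances with $\bbQ(\omega(b)>0)$ supercritical \cite[Lemma 2.1]{F1}.

By a \emph{box} we mean a product of bounded intervals of the form $[s,t)$,
$s<t$. For $F\in L^1(\bbQ)$, the ergodic theorem gives, $\bbQ$--a.s.,
\begin{equation}\label{eq:erg}
 \lim_{N\uparrow\infty}N^{-d}\sum_{x\in NB\cap\bbZ^d}F(\tau_x\omega)
 =|B|\,\bbQ[F]\qquad\text{for all boxes }B\subset\bbR^d .
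\end{equation}

At scale $N$ we use the notation
\[
 \la f,f'\ra=N^{-d}\sum_{x\in\bbZ^d}f(x)f'(x),\qquad
 \|f\|_p^p=N^{-d}\sum_{x\in\bbZ^d}|f(x)|^p .
\]
Functions on $\cC$ are extended by zero to $\bbZ^d$. A function $G$ on $\bbR^d$
is identified with the function $x\mapsto G(x/N)$ on $\cC$. Thus $\bbI_B$ is
the indicator of $B_N:=\cC\cap NB$. Set $c_N(x,y)=N^2\omega(x,y)$ if
$x,y\in\cC$ are neighbors, and $c_N(x,y)=0$ otherwise. The rescaled random walk
has generator and energy
\begin{align*}
 \bbL_Nf(x)&=\sum_yc_N(x,y)\bigl(f(y)-f(x)\bigr),\\
 \cE_N(f)&=\la f,-\bbL_Nf\ra
 =\frac1{2N^d}\sum_{x,y}c_N(x,y)\bigl(f(y)-f(x)\bigr)^2 .
\end{align*}
The homogenization result we need is \cite[Corollary 2.5]{F1}: under (H1) and
(H2), for $\bbQ$--a.a.\ $\omega$,
\begin{equation}\label{eq:hom}
 \lim_{N\uparrow\infty}\|e^{t\bbL_N}f-e^{t\cA}f\|_1=0
 \qquad\text{for all }f\in C_c(\bbR^d),\ t>0 .
\end{equation}

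\subsection{The zero range process on the infinite cluster}
Let $g:\bbN\to[0,\infty)$ be nondecreasing, with $g(0)=0<g(1)$ and
$g^*:=\sup_k(g(k+1)-g(k))<\infty$. The diffusively rescaled process $\eta_t$ on
$\bbN^\cC$ has generator
\[
 \cL_Nf(\eta)=\sum_{x,y}c_N(x,y)\,g(\eta(x))
 \bigl(f(\eta-\delta_x+\delta_y)-f(\eta)\bigr).
\]
We write $g(\eta)$ for the function $x\mapsto g(\eta(x))$. As in \cite{F2}, the
series $\sum_{k\ge0}\varphi^k/(g(1)\cdots g(k))$ is assumed to tend to infinity
as $\varphi$ increases to its radius of convergence. We recall some standard
facts from \cite{A} and \cite[Chapter 2]{KL}.

\smallskip
\emph{Equilibria.} For each $a\ge0$ there is a unique product measure $\nu_a$
whose marginals have mean $a$ and weights proportional to
$\varphi^k/(g(1)\cdots g(k))$ for some $\varphi$. It is reversible and its
marginals have all moments. The function $\phi(a):=\nu_a[g(\eta(x))]$ is
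nondecreasing and $g^*$--Lipschitz, and $\phi(0)=0$.

\smallskip
\emph{Domination.} If the initial law is stochastically dominated by
$\nu_{\bar\rho}$, the process is well defined and can be coupled so as to stay
below the stationary process of density $\bar\rho$ at all times. In particular,
\begin{equation}\label{eq:mom}
 \sup_{N,t,x}\bbE\bigl[\eta_t(x)^p+g(\eta_t(x))^p\bigr]<\infty,\qquad p\ge1 .
\end{equation}

\smallskip
\emph{Basic coupling.} Two such processes $\eta_t,\xi_t$ can be run together as
follows. A particle jumps from $x$ to $y$ in both of them at rate
$c_N(x,y)\min\{g(\eta(x)),g(\xi(x))\}$. A particle jumps only in the process
with the larger value of $g$ at $x$ at rate
$c_N(x,y)|g(\eta(x))-g(\xi(x))|$. We call $\bar\cL_N$ the generator of the
pair. Dynkin's martingale formula and the usual formula for its quadratic
variation hold for bounded local functions. By truncation and \eqref{eq:mom},
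they extend to local functions of polynomial growth.

\subsection{The hydrodynamic limit}
A \emph{weak solution} of
\begin{equation}\label{eq:pde}
 \partial_t\rho=m\nabla\cdot\bigl(\cD\nabla\phi(\rho/m)\bigr)
\end{equation}
with initial datum $\rho_0$ is a bounded Borel function
$(t,z)\mapsto\rho_t(z)\ge0$ on $(0,\infty)\times\bbR^d$ such that, for each
$G\in C_c^\infty(\bbR^d)$ and a.e.\ $t$,
\begin{equation}\label{eq:weak}
 \int G\rho_t\,dz=\int G\rho_0\,dz
 +\int_0^t\!\!\int m\,\phi(\rho_s/m)\,\cA G\,dz\,ds .
\end{equation}
After a change on a null set of times, $t\mapsto\rho_t$ is weak$^*$ continuous
in $L^\infty(\bbR^d)$ and \eqref{eq:weak} holds for all $t$. We always take
this version.

\begin{Th}\label{th:main}
Assume {\rm(H1)} and {\rm(H2)}. Then $\bbQ$--almost every $\omega$ has the
following property. Let $\rho_0:\bbR^d\to[0,\infty)$ be bounded and Borel. Let
the initial laws $\mu^N$ on $\bbN^{\cC(\omega)}$ be stochastically dominated by
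a common $\nu_{\bar\rho}$, and suppose that $\la G,\eta\ra\to\int G\rho_0\,dz$
in $\mu^N$--probability for every $G\in C_c(\bbR^d)$. Then \eqref{eq:pde} has a
unique weak solution $\rho$ with initial datum $\rho_0$, and for all
$T,\delta>0$ and $G\in C_c(\bbR^d)$,
\begin{equation}\label{eq:main}
 \lim_{N\uparrow\infty}\bbP_{\omega,\mu^N}\Big(\sup_{t\le T}\Big|
 N^{-d}\sum_{x\in\cC(\omega)}G(x/N)\eta_t(x)-\int G\rho_t\,dz\Big|>\delta\Big)=0 .
\end{equation}
\end{Th}

This contains \cite[Theorem 2.1]{F2}, where one assumes in addition that the
conductances are i.i.d., that $H(\mu^N|\nu_{\rho_*})\le C_0N^d$ for some
$\rho_*,C_0>0$, and that the weak solution is unique. Because of the supremum
over $t$, it also gives the convergence in path space obtained there.

From now on we fix an $\omega$ with a unique infinite cluster which satisfies
\eqref{eq:hom}, the last identity in \eqref{eq:flux} below at every site, and
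\eqref{eq:erg} for $F=\bbI_{0\in\cC}$ and for the countably many $F$ used in
Section \ref{sec:comp}. These conditions hold a.s.\ and do not involve $\mu^N$.
We abbreviate $\bbP_{\omega,\mu^N}$ to $\bbP$. Constants $C$ may depend on
$\omega$ and on the fixed data (densities, boxes, time horizon, test
functions), but not on any parameter in which a limit is taken.

\section{Tightness and limit points}\label{sec:limit}

We begin with two bounds for a summable function $H$ on $\cC$. The first is
\begin{equation}\label{eq:max}
 \bbP\Big(\sup_{t\le T}\la|H|,\eta_t\ra>\delta\Big)
 \le C\delta^{-1}\bigl(\|H\|_1+\|H\|_2\bigr).
\end{equation}
By domination and monotone convergence, it suffices to check this when $H\ge0$
has finite support and $\eta_t$ is stationary with law $\nu=\nu_{\bar\rho}$.
Put $F(\eta)=\la H,\eta\ra$. The Kipnis--Varadhan inequality for reversible
processes (\cite{KV}, \cite[Appendix 1, Theorem 11.1]{KL}) bounds the
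probability by $(e/\delta)(\nu[F^2]+T\nu[-F\cL_NF])^{1/2}$. Here
$\nu[F^2]\le C\|H\|_1^2$ and
$\nu[-F\cL_NF]=\phi(\bar\rho)N^{-d}\cE_N(H)\le CN^{2-d}\|H\|_2^2$. Since
$d\ge2$, this gives \eqref{eq:max}.

The second is that, for a martingale $M^H$,
\begin{equation}\label{eq:mart}
\begin{gathered}
 \la H,\eta_t\ra=\la H,\eta_0\ra+\int_0^t\la\bbL_NH,g(\eta_s)\ra\,ds+M^H_t,\\
 \bbE\bigl[(M_t^H-M_s^H)^2\bigr]\le C|t-s|\,N^{-d}\cE_N(H).
\end{gathered}
\end{equation}
For $H$ of finite support this is Dynkin's formula together with
\eqref{eq:mom}. The general case follows by truncating $H$, in view of
\eqref{eq:mom}, \eqref{eq:max} and the boundedness of $\bbL_N$ on $\ell^1(\cC)$
for fixed $N$.

\begin{Le}\label{le:cons}
For each $G\in C_c^\infty(\bbR^d)$ and $T>0$,
\[
 \sup_{t\le T}\Big|\la G,\eta_t\ra-\int G\rho_0\,dz
 -\int_0^t\la\cA G,g(\eta_s)\ra\,ds\Big|\longrightarrow0
 \quad\text{in probability.}
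\]
\end{Le}

\begin{proof}
Let $f=G-\cA G$ and $G_N=(1-\bbL_N)^{-1}f$. Then
\[
 G_N-G=\int_0^\infty e^{-t}\bigl(e^{t\bbL_N}f-e^{t\cA}f\bigr)\,dt .
\]
Both $\|e^{t\bbL_N}f\|_1$ and $\|e^{t\cA}f\|_1$ are at most
$\sup_z\|f(\cdot-z)\|_1\le C$. Hence $\|G_N-G\|_1\to0$ by \eqref{eq:hom} and
dominated convergence. As $|G_N|\le\sup|f|$, also $\|G_N-G\|_2\to0$. Moreover,
\[
 \bbL_NG_N=\cA G+(G_N-G),\qquad\cE_N(G_N)=\la G_N,f-G_N\ra\le C .
\]
Apply \eqref{eq:mart} with $H=G_N$. The martingale vanishes uniformly on
$[0,T]$ by Doob's inequality. The terms containing $G_N-G$ do so by
\eqref{eq:max}, since $g(k)\le g^*k$. Finally,
$\la G,\eta_0\ra\to\int G\rho_0\,dz$ by assumption.
\end{proof}

Consider the random measures on $[0,\infty)\times\bbR^d$ given by
\[
 \pi^N(F)=\int_0^\infty\la F_t,\eta_t\ra\,dt,\qquad
 \hat\pi^N(F)=\int_0^\infty\la F_t,g(\eta_t)\ra\,dt .
\]
Their expected masses on each compact set are bounded in $N$, so the pair
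$(\pi^N,\hat\pi^N)$ is tight in the vague topology.

Let $\xi_t$ be a stationary process of density $a$. Let $F$ be continuous with
compact support, or the indicator of a space--time box. Then, in $L^2(\bbP)$,
\begin{equation}\label{eq:lln}
 \int\la F_t,\xi_t\ra\,dt\to ma\iint F,\qquad
 \int\la F_t,g(\xi_t)\ra\,dt\to m\phi(a)\iint F .
\end{equation}
Indeed, the means converge by \eqref{eq:erg}, and at each time the variances
are $O(N^{-d})$ because $\nu_a$ is a product measure. By domination, every
limit point in law of $(\pi^N,\hat\pi^N)$ therefore has the form
\begin{equation}\label{eq:rw}
 (m\,r\,dt\,dz,\ m\,w\,dt\,dz),\qquad
 0\le r\le\bar\rho,\quad0\le w\le\phi(\bar\rho),
\end{equation}
with random densities $r$ and $w$.

Integrate the expression in Lemma \ref{le:cons} against a continuous function
of $t$ with compact support. The result is a vaguely continuous function of
$(\pi^N,\hat\pi^N)$, so it vanishes a.s.\ at the limit point. Using countable
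dense families of test functions, we find that a.s., for each
$G\in C_c^\infty(\bbR^d)$ and a.e.\ $t$,
\begin{equation}\label{eq:lin}
 \int G\,m\,r_t\,dz=\int G\rho_0\,dz+\int_0^t\!\!\int m\,w_s\,\cA G\,dz\,ds .
\end{equation}

\section{The Replacement Lemma}\label{sec:rep}

It remains to express $w$ in terms of $r$.

\begin{Le}[Replacement Lemma]\label{le:rep}
For every limit point \eqref{eq:rw}, almost surely $w=\phi(r)$ a.e.
\end{Le}

\begin{proof}[Proof of Theorem \ref{th:main}, given Lemma \ref{le:rep}]
By \eqref{eq:lin}, $mr$ is a.s.\ a weak solution of \eqref{eq:pde}. By Lemma
\ref{le:uniq} there is only one, call it $\rho$. Hence the whole sequence
$\hat\pi^N$ converges in probability to $m\phi(\rho/m)\,dt\,dz$. For
$0\le F\in C_c(\bbR^d)$ and each $t$, it follows that
\[
 \int_0^t\la F,g(\eta_s)\ra\,ds\longrightarrow
 \int_0^t\!\!\int m\,\phi(\rho_s/m)\,F\,dz\,ds\quad\text{in probability.}
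\]
The convergence is uniform on $[0,T]$, because both sides are nondecreasing in
$t$ and the limit is continuous. Taking for $F$ the positive and negative parts
of $\cA G$, we obtain \eqref{eq:main} for smooth $G$ from Lemma \ref{le:cons}
and \eqref{eq:weak}. Uniform approximation and \eqref{eq:max} extend it to
$G\in C_c(\bbR^d)$.
\end{proof}

We now reduce the Replacement Lemma to two estimates. Fix $a>0$, a box
$B\subset\bbR^d$ and an interval $I=[t_0,t_1)\subset[0,\infty)$. Let
$(\eta_t,\xi_t)$ be the basic coupling started from $\mu^N\otimes\nu_a$, and
put
\[
 \zeta=\eta-\xi,\qquad h=g(\eta)-g(\xi).
\]

For $\lambda>0$, let $Kf$ be the function which vanishes outside $B_N$ and
solves $(\lambda-\bbL_N)Kf=f$ on $B_N$. Write $Kf(x)=\sum_yK(x,y)f(y)$. The
matrix $K$ is symmetric and supported on $B_N\times B_N$. By the maximum
principle,
\begin{equation}\label{eq:K1}
 K(x,y)\ge0,\qquad\lambda\sum_yK(x,y)\le1 .
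\end{equation}
In particular, $\lambda K$ is a contraction for $\|\cdot\|_2$. Testing the
equation against $Kf$ gives
\begin{equation}\label{eq:K2}
 \cE_N(Kf)\le\la Kf,f\ra\le\lambda^{-1}\|f\,\bbI_B\|_2^2 .
\end{equation}
For $y\in B_N$ we have
\begin{equation}\label{eq:K3}
 \bbL_NK(\cdot,y)=P(\cdot,y)-\delta_y,
\end{equation}
where $P(\cdot,y)$ is a probability on $\cC$ which equals $\lambda K(\cdot,y)$
on $B_N$. Indeed, the left side sums to zero and is nonnegative outside $B_N$.
Finally, for every box $U\subset B$,
\begin{equation}\label{eq:K4}
 \lim_{\lambda\uparrow\infty}\limsup_{N\uparrow\infty}
 \|\lambda K\bbI_U-\bbI_U\|_2=0 .
\end{equation}
To see this, let $G$ be smooth and supported in the interior of $U$, and put
$u=\lambda KG$. Then
$\lambda\|G-u\|_2^2=\la G-u,-\bbL_Nu\ra\le\cE_N(G)/4\le C(G)$. Now approximate
$\bbI_U$ by such $G$ in $L^2(\bbR^d)$ and use that $\lambda K$ is a
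contraction.

We set
\[
 v=\lambda K\zeta .
\]
By \eqref{eq:mom} and \eqref{eq:K1}, every moment of $\zeta_t(x)$, $h_t(x)$ and
$v_t(x)$ is bounded uniformly in $N,\lambda,t,x$. We use this below without
further mention. We write $X^-=\max\{-X,0\}$.

\begin{Le}[Monotonicity Estimate]\label{le:mono}
\[
 \lim_{\lambda\uparrow\infty}\limsup_{N\uparrow\infty}
 \bbE\Big[\Big(\int_I\la h_t,v_t\ra\,dt\Big)^-\Big]=0 .
\]
\end{Le}

Divide $B$ dyadically into $2^{nd}$ congruent boxes $U$. Let $\Gamma_n$ be the
operator which replaces a function on $B_N$ by its average on each set
$U_N=\cC\cap NU$.

\begin{Le}[Compactness Estimate]\label{le:comp}
There are numbers $\gamma_{n,N}$ with $\lim_n\limsup_N\gamma_{n,N}=0$ such
that every function $u$ vanishing outside $B_N$ satisfies
\[
 \|u-\Gamma_nu\|_2^2\le\gamma_{n,N}\bigl(\|u\|_4^2+\cE_N(u)\bigr).
\]
\end{Le}

These estimates are proved in Sections \ref{sec:mono} and \ref{sec:comp}.

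\begin{proof}[Proof of Lemma \ref{le:rep}]
For random functions on $I\times B_N$ put
\[
 [f,f']=\int_I\la f_t\,\bbI_B,f'_t\ra\,dt,\qquad\tn f^2=\bbE\,[f,f].
\]
Let $\Theta_n$ be the operator of averaging in time over each of the $2^n$
dyadic subintervals of $I$. Then $\Pi_n=\Gamma_n\Theta_n$ is the orthogonal
projection onto the functions which are constant on the dyadic space--time
cells of generation $n$. We use the same symbols for functions on $I\times B$,
with the measure $m\,dt\,dz$, and we set $\bar\zeta=r-a$ and
$\bar h=w-\phi(a)$.

\smallskip
\emph{Step 1: $v$ is close to a step function.} We claim that, for fixed
$\lambda$,
\begin{equation}\label{eq:step}
 \lim_{n\uparrow\infty}\limsup_{N\uparrow\infty}\tn{v-\Pi_nv}=0 .
\end{equation}
Lemma \ref{le:comp} and \eqref{eq:K2} give
$\tn{v-\Gamma_nv}^2\le C(1+\lambda)\gamma_{n,N}$. For $y\in B_N$, write
$v_t(y)=\la H,\zeta_t\ra$ with $H=N^d\lambda K(\cdot,y)$. By \eqref{eq:K3},
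$\|\bbL_NH\|_1\le2\lambda$. By \eqref{eq:K2},
$N^{-d}\cE_N(H)\le\lambda^2K(y,y)\le\lambda$. So \eqref{eq:mart}, applied to
$\eta$ and to $\xi$, yields
\[
 \bbE\bigl[(v_t(y)-v_s(y))^2\bigr]\le C\bigl(\lambda^2|t-s|^2+\lambda|t-s|\bigr).
\]
Thus $\tn{v-\Theta_nv}\to0$ as $n\uparrow\infty$, uniformly in $N$. Since
$\tn{v-\Pi_nv}\le\tn{v-\Gamma_nv}+\tn{v-\Theta_nv}$, the claim follows.

\smallskip
\emph{Step 2: passage to the limit.} By the symmetry of $K$, for $k\le n$,
\[
 [\Pi_kh,\zeta]=[h,v]-[h,v-\Pi_nv]-[(\Pi_n-\Pi_k)h,v]
 -[(\lambda K-1)\Pi_kh,\zeta].
\]
The Cauchy--Schwarz inequality then gives
\begin{multline}\label{eq:four}
 \bbE\bigl([\Pi_kh,\zeta]^-\bigr)\le\bbE\bigl([h,v]^-\bigr)+C\tn{v-\Pi_nv}\\
 +C\tn{(\Pi_n-\Pi_k)h}+C\tn{(\lambda K-1)\Pi_kh}.
\end{multline}
Let $N\uparrow\infty$ along the subsequence defining the limit point. The
masses of the cells converge by \eqref{eq:erg}. By \eqref{eq:lln} and the
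absolute continuity in \eqref{eq:rw}, the averages of $\zeta$ and $h$ over the
cells converge jointly in law to those of $\bar\zeta$ and $\bar h$. Their
moments are bounded. Hence the left side of \eqref{eq:four} tends to
$\bbE([\Pi_k\bar h,\bar\zeta]^-)$, and
\[
 \tn{(\Pi_n-\Pi_k)h}\longrightarrow\tn{(\Pi_n-\Pi_k)\bar h}
 \le\tn{\bar h-\Pi_k\bar h}.
\]
The last term in \eqref{eq:four} is at most
$C\sum_U\|\lambda K\bbI_U-\bbI_U\|_2$, where $U$ runs over the boxes of
generation $k$. Now let $n\uparrow\infty$ and then $\lambda\uparrow\infty$. By
\eqref{eq:step}, Lemma \ref{le:mono} and \eqref{eq:K4}, we are left with
\[
 \bbE\bigl([\Pi_k\bar h,\bar\zeta]^-\bigr)\le C\tn{\bar h-\Pi_k\bar h}.
\]
Since $\bar h$ is bounded, $\tn{\bar h-\Pi_k\bar h}\to0$ as $k\uparrow\infty$.
Therefore $[\bar h,\bar\zeta]\ge0$ a.s., that is,
\begin{equation}\label{eq:minty}
 \int_I\int_B\bigl(w-\phi(a)\bigr)(r-a)\,dz\,dt\ge0\qquad\text{a.s.}
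\end{equation}

\smallskip
\emph{Step 3: Minty's argument.} Almost surely, \eqref{eq:minty} holds for all
rational $a>0$ and all $I\times B$ with rational vertices. By Lebesgue
differentiation, at a.e.\ point $(t,z)$ we then have $(w-\phi(a))(r-a)\ge0$ for
all rational $a>0$. Letting $a\downarrow r$ gives $w\le\phi(r)$. If $r>0$,
letting $a\uparrow r$ gives $w\ge\phi(r)$. If $r=0$, then $w\ge0=\phi(r)$.
\end{proof}

\section{Proof of the Monotonicity Estimate}\label{sec:mono}

Put $\theta=K\bbI_B$ and $\kappa(x)=\theta(x)-K(x,x)$. By \eqref{eq:K1},
$0\le\kappa\le\theta\le1/\lambda$. We apply the coupled generator to the local
function
\[
 \Phi(\zeta)=\sum_{x,y}K(x,y)\zeta(x)\zeta(y)+\sum_x\kappa(x)|\zeta(x)| .
\]

\begin{Le}\label{le:key}
For every pair of configurations $(\eta,\xi)$,
\[
 \bar\cL_N\Phi\le2\sum_{x\in B_N}h(x)v(x)+W,
\]
where
\[
 W=\sum_{x\notin B_N}\sum_{y\in B_N}P(x,y)\,|h(x)|\bigl(2|\zeta(y)|+1\bigr).
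\]
\end{Le}

\begin{proof}
Joint jumps do not change $\zeta$. The other jumps send $\zeta$ to
$\zeta'=\zeta+\sigma(\delta_y-\delta_x)$ at rate $c_N(x,y)|h(x)|$, where
$\sigma$ is the sign of $h(x)$. Since $g$ is nondecreasing,
\begin{equation}\label{eq:int}
 h(x)\ne0\quad\Longrightarrow\quad\sigma\zeta(x)=|\zeta(x)|\ge1 .
\end{equation}
In such a jump the first sum in $\Phi$ changes by
\begin{equation}\label{eq:jump}
 2\sigma\bigl(K\zeta(y)-K\zeta(x)\bigr)+K(x,x)+K(y,y)-2K(y,x).
\end{equation}
By \eqref{eq:int}, $|\zeta(x)|$ decreases by one, while $|\zeta(y)|$ increases
by at most one. As $\kappa\ge0$, the increment of the second sum is at most
$\kappa(y)-\kappa(x)$. When we add the two, $K(y,y)$ cancels:
\[
 \Phi(\zeta')-\Phi(\zeta)\le2\sigma\bigl(K\zeta(y)-K\zeta(x)\bigr)
 -2\bigl(K(y,x)-K(x,x)\bigr)+\theta(y)-\theta(x).
\]
Multiplying by the rate and summing over $y$ and $x$, we get
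\[
 \bar\cL_N\Phi\le\sum_x\Big\{2h(x)\,\bbL_NK\zeta(x)
 -2|h(x)|\,\bigl(\bbL_NK(\cdot,x)\bigr)(x)+|h(x)|\,\bbL_N\theta(x)\Big\}.
\]
For $x\in B_N$, the definition of $K$ gives
\[
 \bbL_NK\zeta(x)=v(x)-\zeta(x),\qquad
 \bigl(\bbL_NK(\cdot,x)\bigr)(x)=\lambda K(x,x)-1\ge-1,
\]
and $\bbL_N\theta(x)=\lambda\theta(x)-1\le0$. By \eqref{eq:int}, the term in
braces is then at most
\[
 2h(x)v(x)-2|h(x)|\bigl(|\zeta(x)|-1\bigr)\le2h(x)v(x).
\]
For $x\notin B_N$ we have $K(\cdot,x)=0$. By \eqref{eq:K3}, these sites
contribute at most $W$ in total.
\end{proof}

Let $M$ be the Dynkin martingale of $\Phi(\zeta_t)$. By Lemma \ref{le:key},
\begin{equation}\label{eq:dyn}
 2N^d\int_I\la h_t,v_t\ra\,dt\ge\Phi(\zeta_{t_1})-\Phi(\zeta_{t_0})
 -(M_{t_1}-M_{t_0})-\int_IW_t\,dt .
\end{equation}
We bound the terms on the right in $L^1(\bbP)$. First,
$|\Phi|\le\lambda^{-1}\sum_{x\in B_N}|\zeta(x)|(|v(x)|+1)$, so that
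$\bbE|\Phi(\zeta_t)|\le CN^d/\lambda$.

Next, by \eqref{eq:jump} and \eqref{eq:K1}, a jump from $x$ to $y$ changes
$\Phi$ by at most $\lambda^{-1}(2|v(x)|+2|v(y)|+4)$ in absolute value. Only the
$O(N^d)$ bonds meeting $B_N$ contribute, and the rates are at most
$c_0N^2|h(x)|$. Since $d\ge2$,
\[
 \bbE\bigl[(M_{t_1}-M_{t_0})^2\bigr]\le CN^{d+2}\lambda^{-2}\le C(N^d/\lambda)^2 .
\]

Finally, $\sum_{x\notin B_N}P(x,y)=1-\lambda\theta(y)$ for $y\in B_N$. Hence
\[
 \bbE W_t\le CN^d\|\bbI_B-\lambda K\bbI_B\|_1
 \le CN^d\|\bbI_B-\lambda K\bbI_B\|_2 .
\]
Inserting the three bounds in \eqref{eq:dyn}, we obtain
\[
 \bbE\Big[\Big(\int_I\la h_t,v_t\ra\,dt\Big)^-\Big]
 \le\frac C\lambda+C\|\bbI_B-\lambda K\bbI_B\|_2 .
\]
Lemma \ref{le:mono} now follows from \eqref{eq:K4}.\qed

\section{Proof of the Compactness Estimate}\label{sec:comp}

By homogeneity we may suppose that $\|u\|_4^2+\cE_N(u)=1$. Truncating $u$ at
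the levels $\pm M$ does not increase its energy, and changes $u$ by at most
$1/M$ in the norm $\|\cdot\|_2$. If $|u|\le M$, then
$\|u-\Gamma_nu\|_2^2\le2M\|u-\Gamma_nu\|_1$. Dividing by $M\ge1$, we see that
it is enough to prove
\begin{equation}\label{eq:goal}
 \lim_{n\uparrow\infty}\limsup_{N\uparrow\infty}\sup_u\|u-\Gamma_nu\|_1=0 .
\end{equation}
Here and below, $u$ runs over the functions vanishing outside $B_N$ with
$|u|\le1$ and $\cE_N(u)\le1$.

We shall extend $u$ from $\cC$ to $\bbZ^d$ so that its gradient is the sum of a
term of order $1/N$ and the divergence of a small field. On $\bbZ^d$ put
\[
 \nabla_kf(x)=f(x+e_k)-f(x),\qquad\nabla_k^*f(x)=f(x-e_k)-f(x).
\]
Let $\Av_\ell f(x)$ be the average of $f$ over
$\Lambda_{x,\ell}=x+\{-\ell,\dots,\ell\}^d$. For a function $F$ of the
environment we write $F(x)=F(\tau_x\omega)$. With this notation,
$\cE_N(u)=N^{2-d}\sum_{x,k}b_k(x)(\nabla_ku(x))^2$. We fix a box $B'$ whose
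interior contains the closure of $B$.

\smallskip
\emph{Step 1: divergence--free fields.} In the Hilbert space
$\cH=\bigoplus_{k=1}^dL^2(b_k\,d\bbQ)$, let $\mathsf P$ be the projection onto
the orthogonal complement of the gradients $(\psi\circ\tau_{e_k}-\psi)_k$, with
$\psi$ bounded. For constant vectors $p,p'\in\bbR^d$, formula \eqref{eq:D} and
polarization give
$(\mathsf Pp,p')_\cH=(\mathsf Pp,\mathsf Pp')_\cH=m(p',\cD p)$. Using (H2),
define
\[
 (f_{ik})_k=\mathsf P\bigl((m\cD)^{-1}e_i\bigr),\qquad j_{ik}=b_kf_{ik}.
\]
Then $j_{ik}\in L^2(\bbQ)$, $j_{ik}(x)=0$ for $x\notin\cC$, and
\begin{equation}\label{eq:flux}
 \bbQ[b_kf_{ik}^2]<\infty,\qquad\bbQ[j_{ik}]=\delta_{ik},\qquad
 \sum_k\nabla_k^*j_{ik}=0 .
\end{equation}
The last identity holds a.s.\ because $(f_{ik})_k$ is orthogonal to all
gradients. It implies
\[
 \sum_k\nabla_k^*(j_{ik}u)(x)=-\sum_k(j_{ik}\nabla_ku)(x-e_k).
\]
By the Cauchy--Schwarz inequality and \eqref{eq:erg}, for large $N$,
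\begin{equation}\label{eq:div}
 \Big\|\sum_k\nabla_k^*(j_{ik}u)\Big\|_1
 \le\Big(N^{-d}\sum_{x\in NB'}\sum_k(b_kf_{ik}^2)(x)\Big)^{1/2}
 \frac{\cE_N(u)^{1/2}}N\le\frac CN .
\end{equation}

\smallskip
\emph{Step 2: the extension.} Fix $\ell\in\bbN$. Let $\bar u(x)$ be the value
of $u$ at a point of $\cC\cap\Lambda_{x,\ell}$ nearest to $x$, and let
$\bar u(x)=0$ if this set is empty. Then $\bar u$ has finite support,
$|\bar u|\le1$, and $\bar u=u$ on $\cC$. Define
\[
 \alpha_{ik}=\delta_{ik}\bar u-\Av_\ell(j_{ik}u),\qquad
 \beta_i=\Av_\ell\sum_k\nabla_k^*(j_{ik}u).
\]
Since $\Av_\ell$ commutes with $\nabla^*_k$, and by \eqref{eq:div},
\begin{equation}\label{eq:dec}
 \nabla_i^*\bar u=\beta_i+\sum_k\nabla_k^*\alpha_{ik},\qquad
 \|\beta_i\|_1\le C/N .
\end{equation}
We claim that
\begin{equation}\label{eq:small}
 \lim_{\ell\uparrow\infty}\limsup_{N\uparrow\infty}\sup_u\|\alpha_{ik}\|_2=0 .
\end{equation}

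Put $J=\Av_\ell|j_{ik}|$, and let $\osc(x)\le2$ be the oscillation of $u$ on
$\cC\cap\Lambda_{x,\ell}$ (zero if this set is empty). For large $N$,
$\alpha_{ik}$ vanishes outside $NB'$. Since $j_{ik}$ vanishes outside $\cC$,
\[
 |\alpha_{ik}(x)|\le|\delta_{ik}-\Av_\ell j_{ik}(x)|+J(x)\osc(x).
\]
Given an integer $R\ge\ell$, call $x$ \emph{good} if $J(x)\le R$ and any two
points of $\cC\cap\Lambda_{x,\ell}$ are joined inside $\Lambda_{x,R}$ by a path
of bonds of conductance at least $1/R$. If $x$ is good, summing along a
self--avoiding such path gives
\[
 J(x)^2\osc(x)^2\le C(R)\sum_{y\in\Lambda_{x,R}}\sum_{l=1}^d
 b_l(y)(\nabla_lu(y))^2 .
\]
So the good sites contribute at most $C(R)N^{-2}$ to $\|J\osc\|_2^2$. Applying
\eqref{eq:erg} to the remaining terms, we get
\[
 \limsup_{N\uparrow\infty}\sup_u\|\alpha_{ik}\|_2^2
 \le C\,\bbQ\bigl[(\delta_{ik}-\Av_\ell j_{ik}(0))^2\bigr]
 +C\,\bbQ\bigl[J(0)^2\,\bbI_{0\text{ is not good}}\bigr].
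\]
As $\cC$ is connected, the origin is a.s.\ good for all large $R$. Hence the
second term vanishes as $R\uparrow\infty$. The first vanishes as
$\ell\uparrow\infty$, by \eqref{eq:flux} and the $L^2$ ergodic theorem. This
proves \eqref{eq:small}.

\smallskip
\emph{Step 3: smoothing.} Let $S_t=\exp(-t\sum_i\nabla_i\nabla_i^*)$ be the
heat semigroup of the full lattice $\bbZ^d$. Its kernel is a product of
one--dimensional unimodal probabilities, each with maximum at most $Ct^{-1/2}$.
Thus $\|\nabla_iS_tf\|_p\le Ct^{-1/2}\|f\|_p$ for $p=1$ and $p=\infty$. Take
$t=\varepsilon^2N^2$. By \eqref{eq:dec},
\[
 \bar u-S_t\bar u=\sum_i\int_0^t\nabla_iS_s\beta_i\,ds
 +\sum_{i,k}\int_0^t\nabla_i\nabla_k^*S_s\alpha_{ik}\,ds .
\]
The first sum has $\|\cdot\|_1$ norm at most $C\sqrt t/N=C\varepsilon$. The
second has $\|\cdot\|_2$ norm at most $\sum_{i,k}\|\alpha_{ik}\|_2$. Indeed,
the Fourier symbol of $\int_0^t\nabla_i\nabla_k^*S_s\,ds$ is bounded in modulus
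by $|q_i||q_k|/\sum_l|q_l|^2\le1$, where $q_l$ is the symbol of $\nabla_l$.

Moreover, $|\nabla_iS_t\bar u|\le C/(\varepsilon N)$ everywhere. So $S_t\bar u$
oscillates by at most $C2^{-n}/\varepsilon$ on $NU\cap\bbZ^d$, for each box $U$
of generation $n$. We now restrict to $B_N$, where $\bar u=u$, and use that
$\Gamma_n$ is a contraction for $\|\cdot\|_1$. This gives
\[
 \|u-\Gamma_nu\|_1\le
 C\Big(\varepsilon+\sum_{i,k}\|\alpha_{ik}\|_2+\frac{2^{-n}}\varepsilon\Big).
\]
Let $N\uparrow\infty$, $\ell\uparrow\infty$, $n\uparrow\infty$ and
$\varepsilon\downarrow0$, in this order. By \eqref{eq:small} we obtain
\eqref{eq:goal}, and Lemma \ref{le:comp} is proved.\qed

\appendix
\section{Uniqueness of weak solutions}

Uniqueness is a hypothesis in \cite{F2}. For bounded solutions it follows from
a weighted form of the classical resolvent argument (cf.\ \cite{BC}).

\begin{Le}\label{le:uniq}
Equation \eqref{eq:pde} has at most one weak solution with a given initial
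datum.
\end{Le}

\begin{proof}
Here $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\bbR^d)$. Given two weak
solutions $\rho,\rho'$, put $\zeta=\rho-\rho'$ and
$h=m\phi(\rho/m)-m\phi(\rho'/m)$. These functions are bounded,
$h\zeta\ge h^2/g^*$, and $\zeta_t=\int_0^t\cA h_s\,ds$ as distributions. Let
$\psi(z)=\exp(-\sqrt{1+|z|^2})$, so that $|\nabla\psi|+|\cA\psi|\le C\psi$.
Define
\[
 v_t=(1-\cA)^{-1}(\psi\zeta_t),\qquad
 E(t)=(v_t,\psi\zeta_t)=\|v_t\|^2+(\nabla v_t,\cD\nabla v_t).
\]
Then $v_t$ is bounded in $H^2$. Since $\psi\cA h_t$ is bounded in $H^{-2}$, the
map $t\mapsto v_t$ is Lipschitz in $L^2$, with derivative
$(1-\cA)^{-1}(\psi\cA h_t)$. We have
$E(t)-E(s)=(v_t-v_s,\psi\zeta_t+\psi\zeta_s)$, and $\psi\zeta_t$ is bounded and
weakly continuous in $L^2$. Hence $E$ is Lipschitz and, for a.e.\ $t$,
\begin{align*}
 \tfrac12E'=(h,\cA(\psi v))
 &=\bigl(h,\ \psi(v-\psi\zeta)+2\nabla\psi\cdot\cD\nabla v+v\cA\psi\bigr)\\
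 &\le-\|\psi h\|^2/g^*+C\|\psi h\|\sqrt E\le CE .
\end{align*}
As $E(0)=0$, Gronwall's lemma gives $E\equiv0$, and so $\zeta\equiv0$.
\end{proof}

\end{document}
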